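\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin = 2.3cm]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name = Theorem]{theorem}
\declaretheorem[name = Proposition, numberlike = theorem]{proposition}
\declaretheorem[name = Lemma, numberlike = theorem]{lemma}
\declaretheorem[name = Corollary, numberlike = theorem]{corollary}
\declaretheorem[name = Definition, numberlike = theorem]{definition}
\declaretheorem[name = Remark, numberlike = theorem, style = definition]{remark}

\title{A short proof for graphs with no induced $K_{2, t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that an $n$-vertex graph has edge density $\alpha$ and no induced $K_{2, t}$. Which subgraphs is it forced to contain? Illingworth, extending an argument of Holmsen, gave a sufficient condition in terms of a Ramsey number. We give a simpler proof of this theorem, in which a degree threshold replaces the packings of independent sets and $t$ plays no role after the first step.

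The proof also gives a better constant, which does not depend on $t$. For example, when $t = 2$ it finds a clique on at least $(1 - \sqrt{1 - \alpha^{2}})n$ vertices, improving Holmsen's bound for every $\alpha \in (0, 1)$.
\end{abstract}

\section{Introduction}

Say that a graph on $n \geqslant 2$ vertices has \emph{density} $\alpha$ if it has $\alpha \binom{n}{2}$ edges. If such a graph has no induced $K_{2, t}$, where $t \geqslant 2$, which graphs $H$ must it contain? The first case to be studied, following a question of Erd\H{o}s, was that of $t = 2$ and complete $H$. Gy\'{a}rf\'{a}s, Hubenko and Solymosi~\cite{GHS} found a clique on at least $\alpha^{2} n/10$ vertices, and Holmsen sharpened this by a different method.

\begin{proposition}[Holmsen,~\cite{Holmsen}]\label{holmsen}
Every $n$-vertex graph of density $\alpha$ with no induced $K_{2, 2}$ has a clique on at least $(1 - \sqrt{1 - \alpha})^{2} n$ vertices.
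\end{proposition}

\noindent Illingworth~\cite{Illingworth} extended Holmsen's method to all $t$ and all $H$, using the function
\begin{equation*}
\beta_{t}(\alpha) = \frac{t}{2 \sqrt{t - 1}} \Bigl[\sqrt{1 - \bigl(1 - \tfrac{2}{t}\bigr)^{2} \alpha} - \sqrt{1 - \alpha}\Bigr].
\end{equation*}
Write $v_{H}$ for the order of $H$. The Ramsey number $R(K_{t}, \{H - x\})$ is the least $N$ for which every $N$-vertex graph has an independent $t$-set or a copy of $H - x$ for some vertex $x$ of $H$. The main theorem of~\cite{Illingworth} is as follows.

\begin{theorem}[Illingworth, {\cite[Theorem 10]{Illingworth}}]\label{illingworth}
Let $t \geqslant 2$, let $G$ be an $n$-vertex graph of density $\alpha$ with no induced $K_{2, t}$, and let $H$ be any graph. Put $R = R(K_{t}, \{H - x\})$. If $R \leqslant \beta_{t}(\alpha)^{2} n$, and in particular if $R \leqslant \frac{t - 1}{t^{2}} \alpha^{2} n$, then $G$ contains $H$ \textup{(}unless $G = K_{n}$ and $R = v_{H} - 1 = n$\textup{)}.
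\end{theorem}

\noindent The degenerate case in brackets is not mentioned in~\cite{Illingworth}, but it must be excluded, since there $H$ has more vertices than $G$. It occurs, for instance, when $t = 2$, $G = K_{n}$ and $H = K_{n + 1}$.

Our purpose is to give a simpler proof of Theorem~\ref{illingworth}. Dependent random choice gives short proofs of some related statements. Loh, Tait, Timmons and Zhou~\cite{LTTZ} used it to show that $\mathcal{O}_{H, t}(n^{3/2})$ edges force $H$, with a worse dependence on the Ramsey number, and Cheng and Xu~\cite{ChengXu} used it to find a clique of linear size when $t = 2$. We know of no proof of the full theorem other than the original.

Holmsen and Illingworth double count the pairs consisting of a vertex and a missing edge in its neighbourhood, in the manner of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n~\cite{KST}. We keep this double count. The substance of their proofs is the demonstration that a large neighbourhood has many missing edges. For this they choose a maximal packing of independent $t$-sets in each neighbourhood, bound the number of uncovered vertices, and count the missing edges within and between the members of the packing. We show that all of this can be dropped: \emph{the vertices of high degree inside a neighbourhood form a clique, so there are few of them.} This observation does not involve $t$, and it leads to a simpler function than $\beta_{t}(\alpha)^{2}$.

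\begin{definition}
For $\alpha \in [0, 1]$, put $\gamma(\alpha) = 1 - \sqrt{1 - \alpha^{2}}$.
\end{definition}

\noindent Our main result, Theorem~\ref{main}, shows that Theorem~\ref{illingworth} holds with the larger quantity $\gamma(\alpha)$ in place of $\beta_{t}(\alpha)^{2}$. Here is what it says in the setting of Proposition~\ref{holmsen}.

\begin{theorem}\label{C4}
Every $n$-vertex graph of density $\alpha$ with no induced $K_{2, 2}$ has a clique on at least $(1 - \sqrt{1 - \alpha^{2}}) n$ vertices.
\end{theorem}

\section{Notation, main result and organisation}

We write $\Gamma(v)$ for the set of neighbours of a vertex $v$ of $G$, $G_{v}$ for the subgraph induced by $\Gamma(v)$, and $\omega(G)$ for the clique number. A \emph{missing edge} is a pair of distinct non-adjacent vertices.

\begin{restatable}{theorem}{mainthm}\label{main}
Let $t \geqslant 2$ and let $G$ be an $n$-vertex graph of density $\alpha$ with no induced $K_{2, t}$. Every graph $H$ which is not a subgraph of $G$ satisfies
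\begin{equation*}
R(K_{t}, \{H - x\}) \geqslant \gamma(\alpha) (n - 1) + 1.
\end{equation*}
\end{restatable}

\noindent Rationalising gives $\gamma(\alpha) = \alpha^{2}/(1 + \sqrt{1 - \alpha^{2}})$, so
\begin{equation}\label{gamma}
\tfrac{1}{2} \alpha^{2} \leqslant \gamma(\alpha) \leqslant \alpha^{2}.
\end{equation}
The next lemma serves only to compare our constant with Illingworth's.

\begin{lemma}\label{compare}
If $\alpha \in [0, 1]$ and $t \geqslant 2$, then $\frac{t - 1}{t^{2}} \alpha^{2} \leqslant \beta_{t}(\alpha)^{2} \leqslant \gamma(\alpha)$. The second inequality is strict for $0 < \alpha < 1$.
\end{lemma}

\begin{proof}
Let $c = 2\sqrt{t - 1}/t$, so that $c^{2} = 1 - (1 - 2/t)^{2} \leqslant 1$. Rationalising,
\begin{equation*}
\beta_{t}(\alpha) = \frac{c \alpha}{\sqrt{1 - \alpha + c^{2} \alpha} + \sqrt{1 - \alpha}}.
\end{equation*}
As $c^{2} \leqslant 1 - \alpha + c^{2} \alpha \leqslant 1$, the denominator lies between $c(1 + \sqrt{1 - \alpha})$ and $2$. It remains to note that $(1 + \sqrt{1 - \alpha})^{2} \geqslant 1 + 2\sqrt{1 - \alpha} \geqslant 1 + \sqrt{1 - \alpha^{2}}$, strictly when $\alpha < 1$.
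\end{proof}

\begin{proof}[Proof of Theorem~\ref{illingworth} from Theorem~\ref{main}]
By Lemma~\ref{compare}, either hypothesis gives $R \leqslant \gamma(\alpha) n$. If $G$ does not contain $H$, then $\gamma(\alpha)(n - 1) + 1 \leqslant R \leqslant \gamma(\alpha) n$, which forces $\gamma(\alpha) = 1$ and $R = n$. Thus $G = K_{n}$, and $G$ contains some $H - x$ but not $H$, so $v_{H} = n + 1$. This is the excluded case.
\end{proof}

\noindent Sections~\ref{cliques} and~\ref{turan} record what Theorem~\ref{main} gives for clique numbers and induced Tur\'{a}n numbers. Its proof is in Section~\ref{proof} and can be read straight away.

\section{Clique numbers}\label{cliques}

The case $H = K_{r + 1}$ of Theorem~\ref{main} reads as follows, where $R(t, r)$ is the classical Ramsey number.

\begin{corollary}
If $G$ is an $n$-vertex graph of density $\alpha$ with no induced $K_{2, t}$ and $\omega(G) \leqslant r$, then $R(t, r) \geqslant \gamma(\alpha)(n - 1) + 1 \geqslant \gamma(\alpha) n$.
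\end{corollary}

\noindent Taking $t = 2$ and $r = \omega(G)$ gives Theorem~\ref{C4}, because $R(2, r) = r$.

\begin{remark}
Fl{\o}ystad and Holmsen~\cite{FH} recently cited Proposition~\ref{holmsen} as the best general bound known, and improved it by homological methods for graphs whose clique complex is $2$-Leray. By Lemma~\ref{compare}, Theorem~\ref{C4} improves it for every $\alpha \in (0, 1)$ with no extra hypothesis. At $\alpha = 1/2$ the coefficient of $n$ rises from $0.0857\ldots$ to $0.1339\ldots$, while~\cite{FH} obtains $0.1501\ldots$ asymptotically in the $2$-Leray case. For $\alpha \to 0$, see also the refined estimate of~\cite{GHS} discussed in~\cite{FH}.
\end{remark}

\section{Induced Tur\'{a}n numbers}\label{turan}

Following~\cite{LTTZ}, let $\operatorname{ex}(n, \{H, K_{2, t}\textnormal{-ind}\})$ be the largest size of an $n$-vertex graph having neither a copy of $H$ nor an induced $K_{2, t}$.

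\begin{corollary}\label{ex}
For every $t \geqslant 2$ and every graph $H$ with at least one edge,
\begin{equation*}
\operatorname{ex}(n, \{H, K_{2, t}\textnormal{-ind}\}) \leqslant \tfrac{1}{\sqrt{2}} \bigl(R(K_{t}, \{H - x\}) - 1\bigr)^{\frac{1}{2}} n^{\frac{3}{2}}.
\end{equation*}
\end{corollary}

\begin{proof}
Put $k = R(K_{t}, \{H - x\}) - 1$. If such a graph has density $\alpha$, then $\alpha^{2}(n - 1) \leqslant 2k$ by Theorem~\ref{main} and~\eqref{gamma}. Hence $\alpha \binom{n}{2} \leqslant n \sqrt{k(n - 1)/2}$.
\end{proof}

\noindent The corresponding bound in~\cite[Corollary 15]{Illingworth} has coefficient $\frac{t}{2 \sqrt{t - 1}}$ in place of $\frac{1}{\sqrt{2}}$. Both hold for all $n$. When $H$ and $t$ are fixed and $n \to \infty$, the asymptotic bound in~\cite[Theorem 18]{Illingworth} is stronger than either.

\section{Proof of main result}\label{proof}

We recall the statement.

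\mainthm*

\begin{proof}
Put $k = R(K_{t}, \{H - x\}) - 1$. A subset of a neighbourhood $\Gamma(v)$ with no independent $t$-set has at most $k$ vertices, since otherwise it contains some $H - x$, which $v$ extends to a copy of $H$. A clique has no independent $t$-set. Nor does the common neighbourhood of two non-adjacent vertices, as $G$ has no induced $K_{2, t}$. Therefore
\begin{enumerate}
\item[(i)] every clique inside a neighbourhood has at most $k$ vertices, and
\item[(ii)] any two non-adjacent vertices have at most $k$ common neighbours.
\end{enumerate}

Let $m_{v}$ be the number of missing edges of $G_{v}$. We claim that, for every vertex $v$,
\begin{equation}\label{local}
\deg(v) - k \leqslant 2 \sqrt{m_{v}}.
\end{equation}
Let $s = \deg(v) - k$, which we may assume is positive, and let $C$ be the set of vertices of $G_{v}$ lying in fewer than $s/2$ missing edges of $G_{v}$. Suppose that $u, w \in C$ are non-adjacent. Each vertex of $G_{v}$ that is not a common neighbour of theirs (including $u$ and $w$ themselves) forms a missing edge with $u$ or $w$. So they have more than $\deg(v) - s = k$ common neighbours, contrary to (ii). Thus $C$ is a clique and, by (i), at least $s$ vertices of $G_{v}$ lie outside $C$. Hence $2m_{v} \geqslant s \cdot s/2$, which is~\eqref{local}.

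By (ii), each missing edge of $G$ lies in at most $k$ neighbourhoods, so $\sum_{v} m_{v} \leqslant k (1 - \alpha) \binom{n}{2}$. Averaging~\eqref{local} over $v$ and using the concavity of the square root,
\begin{equation*}
\alpha(n - 1) - k \leqslant 2 \biggl(\frac{1}{n} \sum_{v} m_{v}\biggr)^{\frac{1}{2}} \leqslant \sqrt{2k(1 - \alpha)(n - 1)}.
\end{equation*}
With $\kappa = k/(n - 1)$, this says $\alpha - \kappa \leqslant \sqrt{2\kappa(1 - \alpha)}$. If $\kappa \geqslant \alpha$, then $\kappa \geqslant \gamma(\alpha)$ by~\eqref{gamma}. Otherwise we may square both sides to get $(1 - \kappa)^{2} \leqslant 1 - \alpha^{2}$, and again $\kappa \geqslant \gamma(\alpha)$.
\end{proof}

\begin{remark}
After its first paragraph the proof uses only (i) and (ii). It therefore shows that \emph{every} $n$-vertex graph of density $\alpha$ has either a clique on at least $\gamma(\alpha)(n - 1) + 1$ vertices or two non-adjacent vertices with at least $\gamma(\alpha)(n - 1)$ common neighbours.

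The Ramsey argument in the first paragraph is taken from~\cite{LTTZ, Illingworth}, and (ii) says that $G$ is $(k + 1)$-closed in the sense of Fox, Roughgarden, Seshadhri, Wei and Wein~\cite{FRSWW}. That $C$ is a clique mirrors the familiar fact that, under Ore's degree-sum condition, the vertices of low degree form a clique. Our contribution is to apply this device inside each neighbourhood. It gives $m_{v} \geqslant s^{2}/4$, whereas the leading term given by the packing argument is $\frac{t - 1}{2t^{2}} s^{2} \leqslant s^{2}/8$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ChengXu}
X.~Cheng and Z.~Xu.
\newblock Bollob\'{a}s-Erd\H{o}s-Tuza conjecture for graphs with no induced $K_{s,t}$.
\newblock arXiv:2405.18264, 2024.

\bibitem{FH}
G.~Fl{\o}ystad and A.~F. Holmsen.
\newblock Clique number and triangle densities in $C_{4}$-free graphs.
\newblock arXiv:2608.19686, 2026.

\bibitem{FRSWW}
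J.~Fox, T.~Roughgarden, C.~Seshadhri, F.~Wei, and N.~Wein.
\newblock Finding cliques in social networks: a new distribution-free model.
\newblock arXiv:1804.07431, 2018.

\bibitem{GHS}
A.~Gy\'{a}rf\'{a}s, A.~Hubenko, and J.~Solymosi.
\newblock Large cliques in $C_{4}$-free graphs.
\newblock {\em Combinatorica}, 22(2):269--274, 2002.

\bibitem{Holmsen}
A.~F. Holmsen.
\newblock Large cliques in hypergraphs with forbidden substructures.
\newblock {\em Combinatorica}, 40(4):527--537, 2020.

\bibitem{Illingworth}
F.~Illingworth.
\newblock Graphs with no induced $K_{2,t}$.
\newblock {\em Electronic Journal of Combinatorics}, 28(1):P1.19, 2021. arXiv:1912.07970.

\bibitem{KST}
T.~K\H{o}v\'{a}ri, V.~T. S\'{o}s, and P.~Tur\'{a}n.
\newblock On a problem of K.~Zarankiewicz.
\newblock {\em Colloquium Mathematicum}, 3:50--57, 1954.

\bibitem{LTTZ}
P.-S. Loh, M.~Tait, C.~Timmons, and R.~M. Zhou.
\newblock Induced Tur\'{a}n numbers.
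\newblock {\em Combinatorics, Probability and Computing}, 27(2):274--288, 2018.

\end{thebibliography}
\end{document}
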